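\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\cld}{\operatorname{cl}^{\delta}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\ddim}{\delta\textup{-dim}}

\title[A direct proof of the coincidence of dimensions]{A direct proof of the coincidence of dimensions in closed ordered differential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\la\CR,\delta\ra$ be a closed ordered differential field with constant field $C$. Eleftheriou, Le\'on S\'anchez and Regnault showed that every set definable in the pair $\la\CR,C\ra$ has equal large dimension and $\delta$-dimension. We prove this directly from the two definitions, by one back-and-forth argument on finite tuples. No structure theorem, cell decomposition or theory of dimension functions is needed. The proof applies to every real closed field with a nonzero derivation whose constants are dense.
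\end{abstract}

\maketitle

\section{Introduction}

Let $\CK=\la\CR,\delta\ra$ be a closed ordered differential field (CODF), as introduced by Singer \cite{singer}. Forgetting the derivation but keeping its kernel $C$ leaves a dense pair of real closed fields $\CM=\la\CR,C\ra$, a kind of structure studied by Robinson \cite{rob} and van den Dries \cite{vdd-dense}. A set definable in $\CM$ thus has two dimensions. The \emph{$\delta$-dimension} of \cite{bmr} counts differentially independent coordinates, and the \emph{large dimension} of \cite{egh} counts coordinates that are algebraically independent over the constants and the parameters. Both are defined in \S\ref{prelim}.

\medskip

This note gives a short, self-contained proof of the following theorem of Eleftheriou, Le\'on S\'anchez and Regnault \cite[Theorem 1.1]{elr}.

\begin{theorem}\label{main}
If $\CK=\la\CR,\delta\ra$ is a CODF with constant field $C$, then every set $X$ definable with parameters in $\CM=\la\CR,C\ra$ satisfies
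$$\ldim(X)=\ddim(X).$$
\end{theorem}

The part of \cite[Corollary 1.2]{elr} that depends on this theorem then follows by compactness. Call $X$ \emph{internal to $C$} if $X\subseteq f(C^m)$ for some $m$ and some map $f$ definable in $\CR$.

\begin{corollary}\label{cor}
A nonempty set definable in $\CM$ has $\delta$-dimension $0$ if and only if it is internal to $C$.
\end{corollary}

The proof in \cite{elr} reduces Theorem \ref{main} to subsets of the line, using that both sides are dimension functions in the sense of \cite{vdd-dim}. It then applies a characterization of the sets of large dimension $0$. These inputs come from the structure theories developed for CODFs in \cite{bmr} and for dense pairs in \cite{egh}. One can also compare the two dimensions through Fornasiero's uniqueness theorem for dimensions on fields \cite{for}, but one must again know beforehand that both are dimension functions. Fornasiero and Terzo \cite{ft} generalize Theorem \ref{main} in their study of dimension functions for generic derivations.

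\medskip

We use none of these results, nor quantifier elimination for CODFs. The inequality $\ddim\le\ldim$ is immediate. For the other, we take a tuple that is algebraically independent over the constants and move its entries, one at a time and each within the appropriate cut, to differentially transcendental positions. A back-and-forth shows that the pair cannot detect the move. This treats all arities at once, and it needs only that constants and differentially transcendental elements are dense in a saturated extension.

The back-and-forth system is a finite version of the standard one for dense pairs, due to van den Dries \cite{vdd-dense} after Robinson \cite{rob}; see also Berenstein and Vassiliev \cite{bv}. The density statement is folklore, and versions of it appear in \cite[Lemma 3.3]{elr} and \cite{cp}. We prove both in full. Our contribution is the observation that, when the back-and-forth is run with differentially transcendental witnesses, it proves Theorem \ref{main} by itself.

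\medskip

Section \ref{proof} contains the proof. In Section \ref{analogues} we weaken the hypothesis on $\CK$ and treat algebraically closed fields.

\section{Preliminaries}\label{prelim}

Tuples are finite, and juxtaposition denotes concatenation. Definable sets may use parameters.

\subsection{Closed ordered differential fields}
An ordered differential field is an ordered field with an arbitrary derivation, and a CODF is an existentially closed ordered differential field. CODFs are real closed and form an elementary class \cite{singer}.

\medskip

\noindent\textbf{Notation.} Through Section \ref{proof}, $\CK=\la\CR,\delta\ra$ is a CODF with universe $R$, and $\CK^*=\la\CR^*,\delta\ra$ is an $|R|^+$-saturated elementary extension with universe $R^*$. Their constant fields are $C$ and $C^*$. The reduct $\CM^*=\la\CR^*,C^*\ra$ is then an $|R|^+$-saturated elementary extension of $\CM=\la\CR,C\ra$. Elements and tuples are taken from $R^*$, and a \emph{constant} is an element of $C^*$. For $X$ definable in $\CK$, we write $X^*$ for the set defined by the same formula in $\CK^*$.

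\medskip

We write $\dcl$ for definable closure in the ordered field $\CR^*$, and $a\equiv b$ if $a$ and $b$ have the same type over $\emptyset$ in $\CR^*$. The following are textbook consequences of Tarski's quantifier elimination for real closed fields.

\begin{fact}\label{rcf}
The set $\dcl(A)$ is the field of elements of $R^*$ algebraic over $\Q(A)$. If $a\equiv b$, then there is a unique isomorphism of ordered fields
$$\sigma_{a,b}:\dcl(a)\to\dcl(b)$$
taking $a$ to $b$, and $ax\equiv by$ holds in each of the following cases:
\begin{enumerate}
\item $x\in\dcl(a)$ and $y=\sigma_{a,b}(x)$;
\item $x\notin\dcl(a)$ and $y$ realizes the image under $\sigma_{a,b}$ of the cut of $x$ over $\dcl(a)$.
\end{enumerate}
\end{fact}

Differentiating a minimal polynomial shows that $\dcl(C^*)=C^*$.

\subsection{The two dimensions}
For $A\subseteq R^*$, let $R\la A\ra$ be the differential field generated by $R\cup A$. Put
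\begin{align*}
\scl_R(A)&=\dcl(R\cup C^*\cup A),\\
\cld_R(A)&=\{x\in R^*: x\text{ is differentially algebraic over }R\la A\ra\}.
\end{align*}
Both operators are pregeometries. The dimension of a tuple in either of them is the largest length of an independent subtuple.

\begin{definition}\label{dims}
For nonempty $X$ definable in $\CM$,
$$\ldim(X)=\max_{a\in X^*}\ \scl_R\text{-}\dim(a),\qquad
\ddim(X)=\max_{a\in X^*}\ \cld_R\text{-}\dim(a).$$
Both dimensions of the empty set are $-\infty$.
\end{definition}

These are the definitions used in \cite{elr}. The choice of saturated extension is irrelevant, as the dimension of a tuple depends only on its type over $R$ in the respective structure.

Since $\cld_R(A)$ is a relatively algebraically closed subfield of $R^*$ containing $R$, $C^*$ and $A$, we have
\begin{equation}\label{incl}
\scl_R(A)\subseteq\cld_R(A).\tag{$*$}
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

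Existential closedness is used only in the first lemma.

\begin{lemma}\label{dense}
Let $b$ be a tuple and let $u<v$. The interval $(u,v)$ of $R^*$ contains a constant, and it contains an element outside $\cld_R(b)$.
\end{lemma}

\begin{proof}
Order the rational function field $R^*(t_0,t_1,\dots)$ by making each of $t_0-u,t_1,t_2,\dots$ a positive infinitesimal over the field generated by $R^*$ and its predecessors. Then $u<t_0<v$. Extending $\delta$ by $\delta t_i=0$ makes $t_0$ a constant. As $\CK^*$ is existentially closed, $(u,v)$ meets $C^*$.

If we extend $\delta$ by $\delta t_i=t_{i+1}$ instead, then no nonzero differential polynomial over $R^*$ vanishes at $t_0$. Hence any finitely many of them have a common non-root in $(u,v)$. By saturation, some point of $(u,v)$ is a root of no nonzero differential polynomial over $R\la b\ra$.
\end{proof}

Call a tuple \emph{free} if its nonconstant entries form an algebraically independent family over $C^*$. So, for free $a$, the tuple $ax$ is free exactly when $x$ is a constant or is transcendental over $C^*(a)$.

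\begin{lemma}\label{free}
Let $a$ be free, and let $c$ be the subtuple of its constant entries.
\begin{enumerate}
\item $\dcl(a)\cap C^*=\dcl(c)$.
\item Given a tuple $e$, one can append constants and entries of $e$ to $a$ so as to obtain a free tuple $a'$ with $e\subseteq\dcl(a')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We know that $\dcl(c)\subseteq C^*$. Let $x\in C^*\setminus\dcl(c)$, and let $w$ list the nonconstant entries of $a$. Since $w$ is algebraically independent over $\Q(c,x)$, the tuple $xw$ is algebraically independent over $\Q(c)$. Thus $x\notin\dcl(a)$.

(2) Append a maximal subtuple $e'$ of $e$ that is algebraically independent over $C^*(a)$. Each entry of $e$ is then a root of a nonzero polynomial over $C^*(a,e')$. Append the finitely many constants needed to write these polynomials.
\end{proof}

Write $a\sim b$ if $a$ and $b$ are free, have their constant entries in the same positions, and satisfy $a\equiv b$. In this case Lemma \ref{free}(1) shows that $\sigma_{a,b}$ maps $\dcl(a)\cap C^*$ onto $\dcl(b)\cap C^*$. In other words, $\sigma_{a,b}$ is an isomorphism between substructures of $\CM^*$.

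\begin{lemma}\label{step}
If $a\sim b$ and $ax$ is free, then $ax\sim by$ for some $y$. If $x$ is not a constant, then $y$ can be chosen outside $\cld_R(b)$.
\end{lemma}

\begin{proof}
If $x\in\dcl(a)$, then $x$ is a constant, because $ax$ is free. So $y=\sigma_{a,b}(x)$ is a constant too, and $ax\sim by$.

Suppose $x\notin\dcl(a)$, and consider the image under $\sigma_{a,b}$ of the cut of $x$ over $\dcl(a)$. Any finitely many of its inequalities define a nonempty open interval, so by saturation it has two realizations $u<v$. By Fact \ref{rcf}, $ax\equiv by$ for all $y\in(u,v)$. Using Lemma \ref{dense}, choose such a $y$ in $C^*$ if $x\in C^*$, and outside $\cld_R(b)$ otherwise. In the second case $y$ is transcendental over $C^*(b)$, by \eqref{incl}. In both cases $by$ is free and $ax\sim by$.
\end{proof}

\begin{lemma}\label{elem}
If $a\sim b$, then $\sigma_{a,b}$ is a partial elementary map of $\CM^*$.
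\end{lemma}

\begin{proof}
It suffices to see that the partial isomorphisms $\sigma_{a,b}$ with $a\sim b$ form a back-and-forth system. Let $a\sim b$ and $x\in R^*$. By Lemma \ref{free}(2), $a$ extends to a free $a'$ with $x\in\dcl(a')$. Applying Lemma \ref{step} to each new entry in turn, we extend $b$ to $b'$ with $a'\sim b'$. Then $\sigma_{a',b'}$ extends $\sigma_{a,b}$ and is defined at $x$. The other direction is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $X\neq\emptyset$. By \eqref{incl}, a $\cld_R$-independent tuple is $\scl_R$-independent, so $\ddim(X)\le\ldim(X)$.

Let $k=\ldim(X)$. For a suitable coordinate projection $\pi$, the set $\pi(X^*)$ contains an $\scl_R$-independent tuple $a=(a_1,\dots,a_k)$. This set is definable in $\CM^*$ over a tuple $e$ from $R$. Lemma \ref{free}(2), applied to the empty tuple, gives a free tuple $r$ from $R\cup C^*$ with $e\subseteq\dcl(r)$. Since $a$ is algebraically independent over $R(C^*)$, the tuple $ra$ is free and no $a_i$ is a constant.

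Starting from $r\sim r$ and applying Lemma \ref{step} $k$ times, we find $b=(b_1,\dots,b_k)$ with
$$ra\sim rb\qquad\text{and}\qquad b_i\notin\cld_R(b_1,\dots,b_{i-1})\quad\text{for }i=1,\dots,k.$$
The map $\sigma_{ra,rb}$ fixes $e$ and takes $a$ to $b$, so $b\in\pi(X^*)$ by Lemma \ref{elem}. A point of $X^*$ projecting to $b$ has $\cld_R$-dimension at least $k$. Hence $\ddim(X)\ge k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, $\ddim(X)=0$ if and only if all coordinates of all points of $X^*$ lie in $\dcl(R\cup C^*)$. This says that $X^*$ is covered by the sets $f(C^m)^*$, where $m$ varies and $f$ is definable in $\CR$. By saturation, it is equivalent that $X$ be covered by finitely many sets $f_1(C^m),\dots,f_s(C^m)$, with a common $m$ after adding dummy variables. Such maps combine into a single definable map $f$ with $f(i,z)=f_i(z)$ for $i=1,\dots,s$.
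\end{proof}

\section{Analogues of Theorem \ref{main} in other differential fields}\label{analogues}

We now let $\la\CR,\delta\ra$ be a real closed or algebraically closed differential field of characteristic zero with $\delta\neq0$, and keep the notation of Section \ref{prelim}. In the algebraically closed case, $\scl_R(A)$ means the algebraic closure of $R(C^*\cup A)$, so that $\ldim$ is the dimension of pairs studied in \cite{avdd}. The inclusion \eqref{incl}, and hence the inequality $\ddim\le\ldim$, hold as before.

\begin{fact}[{\cite[Chapter II, \S6]{kolchin}}]\label{kol}
If $F$ is a differential field of characteristic zero with nonzero derivation, then no nonzero differential polynomial over $F$ vanishes on all of $F$.
\end{fact}

Apply this in $R^*$ to finite products of nonzero differential polynomials over $R\la b\ra$. By saturation, $\cld_R(b)\ne R^*$ for every tuple $b$.

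\begin{theorem}\label{general}
Suppose that $\CR$ is real closed with $C$ dense in $R$, or that $\CR$ is algebraically closed. Then $\ldim(X)=\ddim(X)$ for every $X$ definable in $\la\CR,C\ra$.
\end{theorem}

\begin{proof}
In the real closed case, only Lemma \ref{dense} needs a new proof. Density of the constants passes to $\CK^*$. If $t\notin\cld_R(b)$, then the coset $t+C^*$ is dense and disjoint from $\cld_R(b)$.

In the algebraically closed case, take $k$, $\pi$ and $a$ as in the proof of Theorem \ref{main}, and let $b$ be any $\cld_R$-independent $k$-tuple. Both $a$ and $b$ are algebraically independent over $R(C^*)$. Completing them to transcendence bases, we obtain a field automorphism of $R^*$ over $R(C^*)$ taking $a$ to $b$. It is an automorphism of $\CM^*$ over $R$, so $b\in\pi(X^*)$ and $\ddim(X)\ge k$.
\end{proof}

The second case includes the result for differentially closed fields in \cite[\S5]{elr}. The analogue for transseries, proved in the same section, is not covered by our argument, since the constants there are not dense.

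\end{document}
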